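\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\O{\mathcal O}
\def\m{\mathfrak m}
\def\Re{\operatorname{Re}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title{Extreme Weights and the Relative Saito Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic function germ with finite Bruce-Roberts number on an analytic variety $X$. Bivi\`a-Ausina, Kourliouros and Ruas proved that if $f$ has multiplicity at least three, or if $X$ is a hypersurface which is smooth off the origin, then the Bruce-Roberts Milnor and Tjurina numbers agree exactly when $f$ and $X$ are simultaneously quasihomogeneous. We give a short proof, based on comparing the smallest and the largest weight of an Euler vector field. It uses neither Saito's theorem nor any formula for Milnor numbers.
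\end{abstract}

\maketitle

\section{Introduction and Main Result}
\label{sec:1}

Let $\O_n$ be the ring of holomorphic germs on $(\C^n,0)$, $\m$ its maximal ideal and $\Theta$ its module of derivations. If $f\in\m$ has an isolated critical point and Jacobian ideal $J(f)=df(\Theta)$, then the colengths of $J(f)$ and of $J(f)+\langle f\rangle$ are the Milnor number $\mu(f)$ and the Tjurina number $\tau(f)$. K. Saito \cite{Sa} proved that these agree precisely when $f$ is a quasihomogeneous polynomial in suitable coordinates. The corresponding theorem for isolated complete intersection singularities of positive dimension is due to H. Vosegaard \cite{Vo}.

In the relative theory one also fixes a variety $X\subset(\C^n,0)$ through the origin, with ideal $I_X$, and keeps only the logarithmic vector fields
\[\Theta_X=\{\delta\in\Theta:\delta(I_X)\subseteq I_X\}.\]
This leads to the \emph{Bruce-Roberts Milnor and Tjurina numbers} (see \cite{BR}, \cite{BiR})
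\[\mu_X(f)=\dim_\C\frac{\O_n}{df(\Theta_X)},\qquad
\tau_X(f)=\dim_\C\frac{\O_n}{df(\Theta_X)+\langle f\rangle}.\]
When they are finite, they agree if and only if $\delta(f)=f$ for some $\delta\in\Theta_X$.

Given coordinates and weights $w\in\R^n$ of arbitrary signs, we call a power series \emph{$w$-homogeneous of degree $d$} if $\sum w_i\alpha_i=d$ for every monomial $x^\alpha$ occurring in it.

\begin{defn}
Let $f\in\m$ and let $I\subseteq\m$ be an ideal. We say that $(f,I)$ is \emph{relatively quasihomogeneous} if, for some holomorphic coordinates and some positive rational weights $w$, the germ $f$ is $w$-homogeneous of degree $1$ and $I$ has $w$-homogeneous generators. For $I=I_X$ we say the same of $(f,X)$.
\end{defn}

If $(f,X)$ has this property, then the Euler field $\chi=\sum w_ix_i\partial_{x_i}$ lies in $\Theta_X$ and $\chi(f)=f$, so $\mu_X(f)=\tau_X(f)$. The converse needs a hypothesis. The counter-examples in \cite{BKR} have a linear $f$ and a hypersurface $X$ with non-isolated singularities. In the following one, $f$ is a Morse function and $X$ is an isolated complete intersection singularity.

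\begin{ex}
Take $f=xy+z^2$ and $I_X=\langle x,y^2-z^5\rangle$. The field
\[\delta=-\tfrac14x\partial_x+\tfrac54y\partial_y+\tfrac12z\partial_z\]
lies in $\Theta_X$ and $\delta(f)=f$. Since also $I_X\Theta\subseteq\Theta_X$, the ideal $df(\Theta_X)$ contains $\m I_X+\langle f\rangle$. Thus $\mu_X(f)=\tau_X(f)<\infty$.

Let $\chi\in\Theta_X$ be any field with $\chi(f)=f$. Then $\chi-\delta$ kills $f$ and is tangent to the irreducible curve $X$, on which $f$ is not constant. It therefore vanishes on $X$, and its linear part is $x$ times a constant field. This linear part kills the non-degenerate form $f$, so it is zero. Hence $\chi$ has the eigenvalue $-1/4$, and $(f,X)$ is not relatively quasihomogeneous.
\end{ex}

Our purpose is to give a simple proof of the following relative Saito theorem.

\begin{thm}[Bivi\`a-Ausina, Kourliouros and Ruas {\cite[Theorem 1.3]{BKR}}]
\label{main}
Let $f\in\m$ satisfy $\mu_X(f)<\infty$, and assume one of the following:
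\begin{itemize}
\item[(a)] $f\in\m^3$;
\item[(b)] $X$ is a hypersurface and $X\setminus\{0\}$ is smooth.
\end{itemize}
Then $(f,X)$ is relatively quasihomogeneous if and only if $\mu_X(f)=\tau_X(f)$.
\end{thm}

The only earlier proof known to us is that of \cite{BKR}. It rests on Saito's theorem and on decomposition formulas for $\mu_X(f)-\tau_X(f)$. For part (b) it also needs the expression for $\mu_X(f)$ found in \cite{Ko} and \cite{NOPT}, the L\^e-Greuel formula, and Saito's normal form for functions with non-positive weights.

We replace all of these by one observation, Lemma \ref{extreme}: if the smallest and largest weights satisfy $a\leq0<b$, then a homogeneous isolated singularity has degree $a+b$ and multiplicity two. For $f\in\m^3$ this is already a contradiction. If $f$ and an equation $h$ of $X$ are both singular, it makes $df$ and $dh$ linear on the subspace of weight $b$, and an eigenvector spans a line of critical points of $f|_X$. This is the content of Section \ref{sec:2}. In Section \ref{sec:3} we obtain the weights from a vector field, and in Section \ref{sec:4} we deduce Theorem \ref{main}. Besides basic commutative algebra, we quote only the Poincar\'e-Dulac theorem and the Morse lemma with parameters.

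Several ideas are borrowed. The plan of normalising $\delta$ and constraining the weights through monomials $x_i^kx_j$ is Saito's \cite{Sa}, as is the conclusion of Proposition \ref{positive} in case (A). Seeking a contradiction in a curve of critical points of $f|_X$ comes from \cite[Claim 4.4]{BKR}. The substitution $x_1=t^3$ imitates Arnol'd's double cover for boundary singularities \cite{A1}. Splitting off squares and restricting the vector field is a familiar step for a single function, see for instance \cite[Section 6]{LZ}.

\section{Extreme Weights and Positivity}
\label{sec:2}

Here we work in $\widehat\O_n=\C[[x_1,\dots,x_n]]$, whose maximal ideal is also written $\m$, and we put $\partial_j=\partial_{x_j}$. All lines pass through the origin. A differential form \emph{vanishes along} a line if all its coefficients restrict to zero on that line. We fix $w\in\R^n$ and set
\[a=\min_i w_i,\qquad b=\max_i w_i.\]

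\begin{lem}
\label{extreme}
Suppose that $a\leq0<b$. Let $g\in\m^2$ be $w$-homogeneous of degree $d$, and assume that $dg$ vanishes along no coordinate axis. Then $d=a+b$ and $g\notin\m^3$.
\end{lem}

\begin{proof}
For each $i$, some $\partial_jg$ is non-zero on the $x_i$-axis. So $g$ contains a monomial $x_i^kx_j$ with $k\geq1$ (possibly $j=i$), and
\begin{equation}
\label{axis}
d=kw_i+w_j.
\end{equation}
Choosing $i$ with $w_i=a$ gives $d\leq a+b$. Choosing $i$ with $w_i=b$ gives $d\geq a+kb$. Hence $d=a+b$, and the second monomial has $k=1$.
\end{proof}

For $f,h\in\m$, let $K(f,h)$ be the ideal generated by $h$ and the coefficients of $df\wedge dh$. We call $(f,h)$ an \emph{isolated pair} if $J(f)$ and $K(f,h)$ have finite colength. These ideals then contain a power of $\m$, so that for every line $\ell$:
\begin{itemize}
\item[(L1)] $h$ and $df\wedge dh$ do not both vanish along $\ell$;
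\item[(L2)] neither $df$ nor $dh$ vanishes along $\ell$.
\end{itemize}
The assertion about $dh$ follows from (L1), since $h$ vanishes along $\ell$ whenever $dh$ does.

We shall consider three situations:
\begin{itemize}
\item[(A)] $f\in\m^3$ and $J(f)$ has finite colength;
\item[(B)] $(f,h)$ is an isolated pair and $f,h\in\m^2$;
\item[(C)] $(f,h)$ is an isolated pair whose members can be named $p,q$, in one order or the other, so that $p\notin\m^2$ and $q\in\langle p\rangle+\m^3$.
\end{itemize}
They make sense in $\O_n$ as well. Each is preserved by completion, by changes of coordinates, and by multiplying $h$ by a unit.

\begin{prop}
\label{positive}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}. Suppose that $f$ is $w$-homogeneous of degree $1$ and, in the last two cases, that $h$ is $w$-homogeneous of some degree. Then all the weights are positive.
\end{prop}

\begin{proof}
Since $f\neq0$ has degree $1$, we have $b>0$. Suppose that $a\leq0$.

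\medskip
\noindent Case (A). Lemma \ref{extreme} gives $f\notin\m^3$, a contradiction.

\medskip
\noindent Case (B). Let $V_a$ and $V_b$ be the subspaces spanned by the axes of weight $a$ and $b$, and let $g$ be $f$ or $h$. By (L2) and Lemma \ref{extreme}, the series $\partial_jg\in\m$ has degree $a+b-w_j$, which lies in $[a,b]$. The non-constant monomials on $V_a$ have degrees $a,2a,\dots$, all at most $a$. Those on $V_b$ have degrees $b<2b<\cdots$. Therefore
\begin{align}
\partial_jg|_{V_a}&=0\quad\text{unless } w_j=b,\label{low}\\
\partial_jg|_{V_b}&=0\quad\text{unless } w_j=a,\text{ in which case it is linear.}\label{high}
\end{align}

By (\ref{low}), the restriction of $J(f)$ to $V_a$ is generated by $\dim V_b$ elements. It is a proper ideal of finite colength, so Krull's height theorem gives $\dim V_a\leq\dim V_b$.

By (\ref{high}), $h$ vanishes on $V_b$, and along $V_b$ the forms $df$ and $dh$ are given by linear maps $F,H:V_b\to V_a^*$. The map $F$ is injective by (L2), hence bijective. Let $v$ be an eigenvector of $F^{-1}H$, with eigenvalue $c$. Along the line $\C v$ we have $h=0$ and $dh=c\,df$, contrary to (L1).

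\medskip
\noindent Case (C). Some variable, say $x_1$, occurs in the linear part of $p$, so $p$ has degree $w_1$. Taking $p$ as a coordinate in place of $x_1$ does not change the expression of the field $\sum w_ix_i\partial_i$, and so preserves homogeneity. We may thus assume $p=x_1$. Then
\[\tilde q=q(t^3,x_2,\dots,x_n)\]
lies in $\m^3$. It is homogeneous for the weights $(w_1/3,w_2,\dots,w_n)$, which have the same signs as before. By Lemma \ref{extreme}, $d\tilde q$ vanishes along some axis.

If this is the $t$-axis, then $dq$ vanishes along the $x_1$-axis, contrary to (L2). If it is the $x_i$-axis with $i\geq2$, then $\partial_2q,\dots,\partial_nq$ vanish along that axis. So do $p$, $q$ and $dp\wedge dq$, contrary to (L1).
\end{proof}

\section{Relative Quasihomogeneity in Poincar\'e-Dulac Coordinates}
\label{sec:3}

The weights to which we apply Proposition \ref{positive} come from a classical normal form.

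\begin{thm}[Poincar\'e-Dulac, see {\cite[Ch. 5, \S\S 23--24]{A2}}]
\label{pd}
Let $\delta\in\Theta$ vanish at the origin, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of its linear part. There are formal coordinates in which
\[\delta=S+N,\qquad S=\sum\lambda_ix_i\partial_i,\qquad [S,N]=0,\]
and the linear part of $N$ is nilpotent. If $\Re\lambda_i>0$ for all $i$, these coordinates can be chosen holomorphic.
\end{thm}

The next lemma is standard (see \cite[Satz 3.2]{Sa} and \cite[\S2]{SW}). We include its proof.

\begin{lem}
\label{graded}
Take coordinates as in Theorem \ref{pd} and put $w_i=\Re\lambda_i$. Let $R$ be $\widehat\O_n$, or $\O_n$ if the coordinates are holomorphic. Every $f\in R$ with $\delta(f)=f$ is $w$-homogeneous of degree $1$. Every ideal $I\subseteq R$ with $\delta(I)\subseteq I$ has a minimal system of generators which are $w$-homogeneous.
\end{lem}

\begin{proof}
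For $g\in R$ and $c\in\C$, let $g_c\in R$ be the sum of the terms of $g$ whose exponents satisfy $\sum\lambda_i\alpha_i=c$. It is $w$-homogeneous of degree $\Re c$.

On $R/\m^k$ the operators $S$ and $N$ commute and $S$ is diagonal. Also $N$ is nilpotent, because it is so on each $\m^j/\m^{j+1}$. Thus $g\mapsto g_c$ induces the projection of $R/\m^k$ onto the generalised $c$-eigenspace of $\delta$, and this projection is a polynomial in $\delta$.

It follows that $f\equiv f_1$ modulo $\m^k$ for all $k$, so $f=f_1$. It also follows that the ideal $I'=\langle g_c: g\in I,\ c\in\C\rangle$ satisfies $I'+\m^k=I+\m^k$ for all $k$. By Krull's intersection theorem $I'=I$, and by Nakayama's lemma a minimal system of generators can be chosen among the $g_c$.
\end{proof}

\begin{cor}
\label{criterion}
Let $f\in\m$, let $I\subseteq\m$ be an ideal of $\O_n$, and let $\delta\in\Theta$ satisfy $\delta(f)=f$ and $\delta(I)\subseteq I$. Assume either \textup{(A)}, or that $I=\langle h\rangle$ and \textup{(B)} or \textup{(C)} holds. Then $(f,I)$ is relatively quasihomogeneous.
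\end{cor}

\begin{proof}
The origin is an isolated zero of $J(f)$ in cases (A) and (B), and of $K(f,h)$ in case (C). The flow of $\delta$ multiplies $f$ by constants and $h$ by units, so it preserves the zero sets of these ideals. Hence $\delta(0)=0$.

Apply Lemma \ref{graded} to $f$ and $I\widehat\O_n$. In the formal coordinates, $f$ is $w$-homogeneous of degree $1$, and if $I=\langle h\rangle$ then a unit multiple of $h$ is $w$-homogeneous. Proposition \ref{positive} gives $w_i=\Re\lambda_i>0$ for all $i$.

The coordinates can therefore be chosen holomorphic. By Lemma \ref{graded} with $R=\O_n$, the germ $f$ and some generators $h_1,\dots,h_r$ of $I$ are then $w$-homogeneous, $f$ being of degree $1$. This says that $w$ solves a system of linear equations with integer coefficients: each monomial of $f$ has degree $1$, and any two monomials of the same $h_j$ have equal degrees. Rational solutions of such a system are dense among the real ones, so there is a positive rational solution.
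\end{proof}

\section{Proof of the Relative Saito Theorem}
\label{sec:4}

We saw in Section \ref{sec:1} that relative quasihomogeneity implies $\mu_X(f)=\tau_X(f)$. Conversely, assume $\mu_X(f)=\tau_X(f)<\infty$, and choose $\delta\in\Theta_X$ with $\delta(f)=f$. The ideal $J(f)$ contains $df(\Theta_X)$, so it has finite colength.

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(a)}]
This is case (A) of Corollary \ref{criterion}, with $I=I_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(b)}]
Write $I_X=\langle h\rangle$ and fix finitely many generators of $\Theta_X$. At a point of $X\setminus\{0\}$ near the origin we have $dh\neq0$, and one of the generators $\xi$ satisfies $df(\xi)\neq0=dh(\xi)$. So $df\wedge dh\neq0$ there. By the Nullstellensatz, $(f,h)$ is an isolated pair. We distinguish cases by the rank of the map $(f,h)$ at the origin.

\medskip
\noindent Rank $2$. Complete $f,h$ to a system of coordinates and take all weights equal to $1$.

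\medskip
\noindent Rank $0$. This is case (B) of Corollary \ref{criterion}.

\medskip
\noindent Rank $1$. We reduce to case (C) by splitting off squares. Name the two germs $p,q$ so that $p=x_1$ is a coordinate. Then $q|_{x_1=0}$ is critical at the origin. Choose the remaining coordinates $(y,z)$ so that its quadratic part is $\sum z_j^2$, where either group of variables may be empty, and put $u=(x_1,y)$. At the origin, $\partial_zq$ is zero and the Hessian of $q$ in $z$ is invertible. By the Morse lemma with parameters (see \cite{AGV}), a holomorphic change of coordinates fixing $u$ gives
\[p=x_1,\qquad q=q_0(u)+\sum z_j^2.\]
The germ $q|_{x_1=0}$ is still critical and the rank of its Hessian is unchanged, so $q_0(0,y)\in\m^3$. In other words, $q_0\in\langle x_1\rangle+\m^3$.

Let $f_0,h_0$ be the restrictions of $f,h$ to $\{z=0\}$, and let $\delta_0=\sum\delta(u_i)|_{z=0}\,\partial_{u_i}$. The $z$-derivatives of $f$ and $h$ vanish on $\{z=0\}$. Hence $J(f)$ and $K(f,h)$ restrict to $J(f_0)$ and $K(f_0,h_0)$, and
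\[\delta_0(f_0)=f_0,\qquad\delta_0(h_0)\in\langle h_0\rangle.\]
So $(f_0,h_0)$ satisfies (C) and Corollary \ref{criterion} applies. After a change of the coordinates $u$, there are positive rational weights and a unit $e(u)$ for which $f_0$ is homogeneous of degree $1$ and $eh_0$ is homogeneous of some rational degree $d>0$.

If $q=f$, then $f=f_0+\sum z_j^2$ and $eh=eh_0$, and we give each $z_j$ the weight $1/2$. If $q=h$, then $f=f_0$ and $eh=eh_0+\sum(\sqrt e\,z_j)^2$, and we take the $\sqrt e\,z_j$ as coordinates of weight $d/2$. In both cases $(f,X)$ is relatively quasihomogeneous.
\end{proof}

\begin{rem}
The ranges for the weights in \cite[Theorems 4.1 and 4.3]{BKR} follow from (\ref{axis}), whose derivation did not use the signs of the weights. For positive weights it gives $w_i<\deg g$ if $g\in\m^2$, and $w_i<\frac12\deg g$ if $g\in\m^3$. In part (a) the weights therefore lie in $(0,1/2)$.

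In part (b), take $h$ homogeneous. If $f\in\m^2$, then $w_i<1$. If $f\notin\m^2$, rescale the weights so that $\deg h=1$, as is done in \cite{BKR}. Then $w_i<1$ if $h\in\m^2$, and $w_i=1$ in rank $2$. There remains the case where $f$ and $h$ have proportional non-zero linear parts, so that both have degree $1$. Taking $h=x_1$, we get $w_1=1$, and (\ref{axis}) applied to $f|_X$ shows that the other weights are less than $1$. Thus the weights always lie in $(0,1]$.
\end{rem}

\end{document}
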